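\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newtheorem{Theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{Lem}{Lemma}

\begin{document}
\title{Davenport's constant for groups of rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Davenport's constant of $\Z_{n_1}\oplus\Z_{n_2}\oplus\Z_{n_3}$, $n_1|n_2|n_3$, exceeds its conjectured value by at most $(1+o(1))n_1$. It equals this value if $n_1$ is a power of $2$ and $4n_1|n_2$, or if $n_1$ is a power of $3$ and $9n_1|n_2$.
\end{abstract}
\maketitle

\section{Introduction and Notation}

Let $G=\Z_{n_1}\oplus\dots\oplus\Z_{n_r}$ with $n_1|\dots|n_r$. A \emph{block} of a sequence over $G$ is a non-empty subsequence with sum $0$. Let $D_k(G)$ be the least length which forces $k$ disjoint blocks. Then $D(G)=D_1(G)$ is Davenport's constant, and
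\[
D(G)\geq M(G)=1+\sum_i(n_i-1).
\]
Equality holds for $p$-groups and for $r\leq 2$ \cite{Ol}. It can fail for $r=4$ \cite{GS}, and for each $r\geq5$ the difference is unbounded \cite{Wang}. Equality for $r=3$ is an old conjecture. It is known for $\Z_3\oplus\Z_3\oplus\Z_{3d}$ by Bhowmik and Schlage-Puchta \cite{BS}, for $\Z_n^3$ with $n$ large by Gao, Geroldinger, Wang and Zeng \cite{GGWZ}, and for some further families, see \cite{vEB,PRT}. For a general group of rank three the best bound in the literature seems to be Zakarczemny's $D(G)\leq M(G)+20366(n_1-1)$ \cite{Zk}.

\begin{Theo}\label{thm:all}
Let $\epsilon>0$. If $n$ is sufficiently large, then for all $k$
\[
D_k(\Z_n^3)\leq(k+3+\epsilon)n.
\]
Every group $G$ of rank three with $n_1$ sufficiently large satisfies
\[
D(G)\leq M(G)+(1+\epsilon)n_1.
\]
\end{Theo}

This extends, asymptotically, the bound $D_k(\Z_3^3)\leq3k+6$ of \cite{BS} to all moduli. For work on particular moduli see \cite{Yiu,Gen}. The number $3$ in $k+3$ cannot be lowered below $5/2$ when $k\geq2$, compare \cite{FS}. Indeed, take $(k-1)n-1$ copies of $e_1$, $n-1$ copies each of $e_2$ and $e_3$, and $\lfloor n/2\rfloor$ copies of each $e_i+e_j$, $i<j$. Among $k$ disjoint blocks one would have sum $(0,n,n)$ in $\Z^3$. The others would consist of copies of $e_1$, of which there are too few.

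For infinitely many values of $n_1$ we can remove the error term, with no restriction on the other primes dividing $n_2$ and $n_3$.

\begin{Theo}\label{thm:exact}
Let $G=\Z_{n_1}\oplus\Z_{n_2}\oplus\Z_{n_3}$ with $n_1|n_2|n_3$. Suppose that $n_1$ is a power of $2$ and $4n_1|n_2$, or that $n_1$ is a power of $3$ and $9n_1|n_2$. Then $D(G)=M(G)$.
\end{Theo}

In high rank there is no analogue of Theorem~\ref{thm:all} with an absolute constant, even for the groups closest to those of \cite{BS}.

\begin{Theo}\label{thm:high}
Let $d$ have at least two prime divisors, and let $E>0$. There is an $r$ such that $G=\Z_n^{r-1}\oplus\Z_{dn}$ satisfies $D(G)\geq M(G)+En$ for all large $n$.
\end{Theo}

These results fall short of the conjecture in rank three. Even the estimate $D(G)\leq M(G)+o(n_1)$ remains open in general.

Like \cite{DOQ,BS}, we look for disjoint blocks in the quotient $\Z_{n_1}^3$. The main new step is that a sequence of somewhat more than $7n$ elements of $\Z_n^3$ has a block which either contains or omits at most about $n$ terms. To prove this we replace the sequence by finitely many weighted lattice vectors, following ideas of Alon and Dubiner \cite{AD} and Zakharov \cite{Zh}; a related reduction appears in \cite{GGWZ}. The polytopes that arise are hollow in Zakharov's sense, and the bound of nine for the number of their vertices goes back to him. We show that those with nine vertices cover $\R^3/\Z^3$. Theorem~\ref{thm:exact} combines Olson's method with the structure of long zero-sum free sequences in rank two. Such structure was first applied in rank three in \cite{vEB}, see also \cite{BHS}.

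We write $\sigma(S)$ for the sum of $S$, and $\Sigma(S)$ for the set of sums of its subsequences, the empty one included. As in \cite{BS}, $D^\ell(G)$ is the least length forcing a block of at most $\ell$ terms. We use the Erd\H{o}s--Ginzburg--Ziv theorem, the classical equality $D^n(\Z_n^2)=3n-2$, and the theorem of Alon and Dubiner \cite{AD}: there is a constant $c$ such that any $cn$ elements of $\Z_n^3$ contain a block of length exactly $n$.

A function $\phi$ from an abelian group to $\F_p$ has \emph{degree} $\leq j$ if all its $(j+1)$-fold differences vanish. In that case
\begin{equation}\label{eq:alt}
\sum_{I\subseteq S}(-1)^{|I|}\phi(\sigma(I))=0\qquad\text{whenever }|S|>j.
\end{equation}
The degree of a product is at most the sum of the degrees. If $q$ is a power of $p$, Lucas' theorem gives for all integers $x$
\begin{equation}\label{eq:lucas}
\binom{x-1}{q-1}\equiv\mathbf 1_{q|x},\qquad\binom{x}{iq}\equiv\binom{\lfloor x/q\rfloor}{i}\pmod p.
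\end{equation}

Section 2 collects elementary bounds, and Section 3 contains the statement on short and long blocks. The remaining sections prove the three theorems. The last two do not depend on Section 3.

\section{Some bounds for $D_k$ and related functions}

\begin{prop}\label{prop:small}
\begin{enumerate}
\item If $q$ is a power of $2$ or of $3$, then $D_k(\Z_q^3)\leq(k+3)q-3$. Moreover $D^q(\Z_q^3)\leq7q-6$ in the first case, and $D^q(\Z_q^3)\leq8q-7$ in the second.
\item For $k\leq3$ we have $D_k(\Z_n^3)\leq(k+3+o(1))n$.
\item If $K\subseteq\Z_n^3$ is a subgroup of order $O(n^2)$, then $D^n(K)\leq(3+o(1))n$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) A sequence over $\Z_2^3$ without a block of length $\leq2$ consists of distinct non-zero elements. If it has seven terms, it splits into a line of the Fano plane and its complement. Hence $D^2(\Z_2^3)=8$ and $D_k(\Z_2^3)\leq2k+3$. By \cite[Proposition 1]{BS} we have $D^3(\Z_3^3)=17$ and $D_k(\Z_3^3)\leq3k+6$. The claims follow by induction from
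\[
D_k(\Z_{pq}^3)\leq D_{D_k(\Z_q^3)}(\Z_p^3),\qquad
D^{pq}(\Z_{pq}^3)\leq p\big(D^q(\Z_q^3)-1\big)+D^p(\Z_p^3),
\]
both of which are obtained by first forming blocks modulo $p$.

(2) Let $q$ be a power of an odd prime $p$. We show that $D_k(\Z_q^3)\leq(k+3)q-2$ for $k\leq3$. We have $D(\Z_q^3)=3q-2$, so a block of length $3q$ is a union of two blocks. Since $D(\Z_q^4)=4q-3$, any $5q-2$ terms contain a block of length $q$, $2q$ or $3q$. In each case we get two disjoint blocks.

Now take $6q-2$ terms. A block of length $q$ leaves room for two more blocks. A block of length $3q$ splits and leaves room for one more. A block of length $5q$ splits into three, because two disjoint blocks remain after deleting one of its terms. Suppose none of these lengths occurs, and let $a_j$ count the blocks of length $jq$. By \eqref{eq:lucas}, for $i\leq2$ the function on $\Z_q^3\oplus\Z$ which equals $\binom ji$ at $(0,jq)$ and vanishes elsewhere has degree $\leq4(q-1)+2q$. Give each term the last coordinate $1$. Then \eqref{eq:alt} yields
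\[
1+a_2+a_4\equiv2a_2+4a_4\equiv a_2+6a_4\equiv0\pmod p,
\]
which is impossible.

For general $n$ we argue as Girard \cite{Gi}. Write $n=mq$, where $q$ is the largest prime power dividing $n$. Then $q\to\infty$, and extracting blocks of length $m$ modulo $m$ gives $D_k(\Z_n^3)\leq mD_k(\Z_q^3)+cm$.

(3) The group $K$ embeds into $\Z_t\oplus\Z_n^2$ with $t|n$ and $t=O(n^{2/3})$. All but at most $ct$ terms of a sequence can be grouped into $t$-tuples with sums in $t\Z_n^2\cong\Z_{n/t}^2$. Now apply $D^{n/t}(\Z_{n/t}^2)\leq3n/t$.
\end{proof}

\section{Short and long blocks}

This section is devoted to the following statement.

\begin{prop}\label{prop:main}
Let $\epsilon>0$ and let $n$ be sufficiently large. Every sequence $S$ over $\Z_n^3$ with $|S|\geq(7+\epsilon)n$ has a block $B$ with $|B|\leq(1+\epsilon)n$ or $|B|\geq|S|-(1+\epsilon)n$.
\end{prop}

In the first two lemmas $n$ runs through an infinite set, which we may replace by an infinite subset at any time. For each $n$ we are given a sequence $S$ over $\Z_n^3$ with $n\leq|S|\leq cn$.

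\begin{Lem}\label{lem:reg}
Let $\epsilon>0$. There are a fixed number $m$, disjoint subsequences $S_1,\dots,S_m$ containing all but $\epsilon n$ terms of $S$, and a subgroup $N$, with the following properties.
\begin{enumerate}
\item Each $S_i$ lies in a coset of $N$, and $|S_i|/n$ tends to some $\mu_i>0$.
\item There are $o(n)$ disjoint pairs of terms, each inside one $S_i$, such that every element of $N$ is a subsum of their differences.
\end{enumerate}
\end{Lem}

\begin{proof}
Start with $S_1=S$ and $N=\Z_n^3$. Given classes satisfying (1), we shall either obtain (2) after deleting $o(n)$ terms, or delete at most $\epsilon n/7$ terms and find new classes satisfying (1) for a subgroup of order $O(n^{-1/2}|N|)$. The latter can happen at most six times. By a pair we always mean two terms of the same class.

First delete terms so as to minimize the number of deleted terms plus $n^{0.8}\log_2|N|$, where $N$ now denotes the group generated by the differences of the remaining pairs. This deletes $o(n)$ terms, and deleting fewer than $n^{0.8}$ further terms no longer changes $N$. We can therefore choose $\lceil n^{0.7}\rceil$ families of $O(\log n)$ pairs, all pairs being disjoint, such that the differences of each family generate $N$. These \emph{reserved} pairs have cost $\sqrt n$. Every pair of unreserved terms has cost $1$.

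Suppose that (2) holds for no infinite set of $n$, and fix a small $\eta>0$. Put $A=\{0\}$ and $\lambda(y)=|(A+y)\setminus A|$. Repeatedly choose a pair of one of the two kinds, disjoint from those already chosen, whose difference $y$ maximizes $\lambda(y)$ divided by its cost, and replace $A$ by $A\cup(A+y)$. Stop when $|A|>|N|/2$ or the total cost exceeds $\eta n$. Then run the process a second time on the unused terms. Two subsets of $N$ with more than $|N|/2$ elements have sumset $N$. So, if $\eta$ is small enough, one of the runs costs more than $\eta n$.

Let $Y$ be the set of pairs still available at the end. Only $O(\sqrt n)$ reserved pairs were used, so the differences of $Y$ generate $N$. For $x\in N$ let $|x|$ be the least cost of writing $x$ as a sum of these differences and their negatives, repetitions being allowed. Put $B(s)=\{x:|x|\leq s\}$ and $\Delta=\max|x|$. We claim that, with $K=5^{11}$,
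\begin{equation}\label{eq:growth}
|B(s)|\geq\Big(\frac{s}{17K\Delta}\Big)^K|N|\qquad(n^{0.9}\leq s\leq\Delta).
\end{equation}
Since $|N|\leq n^3$, there is an $r\in[\sqrt n,n^{0.8}]$ with $|B(5r)|\leq K|B(r)|$. Let $X\subseteq B(4r)$ be maximal such that the sets $x+B(r)$ are disjoint. Then $|X|\leq K$ and $B(4r)\subseteq X+B(2r)$. If $|z|>4r$, splitting off a part of cost between $3r$ and $4r$ shows that $z\in X+B(|z|-r)$. Hence every element of $N$ lies in $\sum_{x\in X}c_xx+B(4r)$ for some integers $0\leq c_x\leq\Delta/r$. Rounding the $c_x$ down to multiples of $\lfloor s/8Kr\rfloor$, we cover $N$ by at most $(17K\Delta/s)^K$ translates of $B(s)$. This proves \eqref{eq:growth}.

Suppose that at some stage $|B(R)|\geq2|A|$. By averaging, some $x\in B(R)$ has $\lambda(x)\geq|A|/2$. The function $\lambda$ is even and subadditive, so some pair in $Y$ gains at least $|A|/2R$ elements per unit of cost. That pair was available throughout. By \eqref{eq:growth}, the cost spent while $2^{-j-1}<|A|/|N|\leq2^{-j}$ is therefore $O(2^{-j/K}\Delta+n^{0.9})$. A whole run costs $O(\Delta)+o(n)$, and we conclude that $\Delta\gg n$.

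Let $F(x)=\max(0,1-3|x|/\Delta)$. By \eqref{eq:growth} the mean of $F$ is $\gg1$, while $F*F*F$ vanishes where $|x|=\Delta$. Fourier inversion and Parseval's identity give a non-trivial character $\chi$ of $N$ whose normalized Fourier coefficient satisfies $|\hat F(\chi)|\gg1$. As $|F(x+y)-F(x)|\leq3|y|/\Delta$, it follows that
\[
|\chi(y)-1|=O(|y|/n).
\]
The values of $\chi$ are $n$-th roots of unity. Hence the unused and unreserved terms of each class lie in boundedly many cosets of $\ker\chi$. Moreover $\chi$ is non-trivial on some $y$ with $|y|\leq\sqrt n$, so its order is $\gg\sqrt n$. Delete the used and the reserved terms, split the classes according to the cosets of $\ker\chi$, and delete the parts of size $o(n)$. At most $4\eta n+o(n)$ terms are lost, as required.
\end{proof}

Let $v_1,\dots,v_m\in\Z^d$ span $\R^d$, and let $C$ be the convex cone they generate. Call a lattice point of $C$ \emph{admissible} if it lies in the interior of $C$, or if $d=3$ and it is an integral combination of those $v_i$ which lie in the smallest face of $C$ containing it.

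\begin{Lem}\label{lem:vec}
In the situation of Lemma~\ref{lem:reg} there are $d\in\{0,1,2,3\}$ and fixed vectors $v_1,\dots,v_m\in\Z^d$ spanning $\R^d$ with the following properties.
\begin{enumerate}
\item For each hyperplane through $0$, the classes $S_i$ with $v_i$ in this hyperplane lie in a subgroup of order $O(n^2)$.
\item Let $0\leq x_i<\mu_i$, not all zero, be such that $\sum x_iv_i$ is admissible. Then for each $\delta>0$ and all large $n$ there is a block whose length differs from $n\sum x_i$ by at most $\delta n$.
\end{enumerate}
\end{Lem}

\begin{proof}
Choose $g_i\in S_i$, and put
\[
\Lambda_n=\Big\{t\in\Z^m:\sum t_ig_i\in N\Big\},\qquad
X_n=\{u\in\Z^m:u\cdot\Lambda_n\subseteq n\Z\}.
\]
We may assume that each $u$ either belongs to $X_n$ for all large $n$ or for no large $n$. The vectors of the first kind form a group. Take a basis of it as the rows of a $d\times m$ matrix, and let $v_i$ be the columns. For large $n$ there is a homomorphism $\psi$ from the group generated by $N$ and the $g_i$ to $\Z_n^d$ which sends all terms of $S_i$ to $v_i$. Its image has order $\gg n^d$. This gives $d\leq3$ and (1).

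In (2) we may assume that $x_i>0$ exactly for the $v_i$ in the smallest face containing $\sum x_iv_i$, by mixing $x$ with a small amount of a representation having this property. Suppose first that this face is $C$. By Weyl's criterion, $\frac1n\Lambda_n$ becomes equidistributed modulo $\Z^m$ in $\{y:\sum y_iv_i\in\Z^d\}$. So there is a $t\in\Lambda_n$ with $t=nx+o(n)$. Choose $t_i$ terms of $S_i$, including exactly one term of each pair from Lemma~\ref{lem:reg}, namely the one subtracted in its difference. The sum lies in $N$, and exchanges within the pairs make it $0$.

Otherwise $d=3$, and $\ker\psi$ has bounded order $e$. Splitting the classes, and $x$ in proportion, we may assume that each class consists of copies of one element $g_i$. Let $I=\{i:x_i>0\}$, and write $\sum x_iv_i=\sum_{i\in I}a_iv_i$ with integers $a_i$. There is an integral relation $b$ among the $v_i$, $i\in I$, with $eb=n(x-a)+O(1)$. Then $t=na+eb$ satisfies $\sum t_ig_i=0$ and $t=nx+O(1)$.
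\end{proof}

Suppose that finitely many non-zero lattice vectors $v$ in a pointed cone carry weights $m_v>0$, and let $P$ be the convex hull of these vectors and $0$. A lattice point $w\in P$ which is not a vertex has the form $\sum t_vv$, where $v$ runs over the non-zero vertices, $t_v\geq0$ and $\sum t_v\leq1$. A \emph{transfer to $w$} adds $s$ to the weight of $w$ and subtracts $st_v$ from each $m_v$, with $s$ as large as possible. A transfer preserves $\sum m_vv$, does not decrease the total weight, and does not enlarge $\sum[0,m_v]v$. It removes a vertex from $P$, so only finitely many transfers are possible.

The next lemma is the planar case of a covering lemma in \cite{GGWZ}. We include a short proof.

\begin{Lem}\label{lem:plane}
If $\Pi_0,\Pi_1$ are lattice parallelograms in $\R^2$ and $0\leq\theta\leq1$, then $(1-\theta)\Pi_0+\theta\Pi_1+\Z^2=\R^2$.
\end{Lem}

\begin{proof}
The set $(1-\theta)\Pi_0+\theta\Pi_1$ contains a translate of $\sum[0,m_v]v$, where the $v$ are distinct primitive vectors in an open half-plane, $m_v\leq1$ and $\sum m_v=2$. Make transfers to primitive vectors, stopping at the moment when a weight equals $1$. If $m_w=1$, the other vectors have total weight $\geq1$. They cover $\R^2/(\Z^2+\R w)$, and $[0,1]w$ does the rest.

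Otherwise we end with at least three vectors, and $P$ has no lattice points but its vertices. So the vectors are $u$, $u'$ and $u+u'$. To represent $\alpha u+\alpha'u'$ modulo $\Z^2$ it suffices to find $s\in\R/\Z$ with $\alpha-s\in[0,m_u]$, $\alpha'-s\in[0,m_{u'}]$ and $s\in[0,m_{u+u'}]$. The excluded open arcs have total length $\leq1$, and cannot cover the circle.
\end{proof}

We shall use repeatedly that a lattice polygon with at least five vertices has an interior lattice point.

\begin{Lem}\label{lem:nine}
Let $C\subseteq\R^3$ be a pointed polyhedral cone of dimension three, and let $P\subseteq C$ be a lattice polytope with at least nine vertices. Suppose that each facet of $C$ contains at most four vertices of $P$, and that every lattice point of $P$ in the interior of $C$ is a vertex. Then $P$ has exactly nine vertices, and $P+\Z^3=\R^3$.
\end{Lem}

\begin{proof}
We may assume that no smaller polytope inside $P$ with the same number of vertices satisfies the hypotheses. A two-dimensional face with a lattice point in its relative interior lies in a facet of $C$. So every two-dimensional face has at most four vertices. In particular $P$ has dimension three, and it has no interior lattice points.

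(i) Let $w\in P$ be a lattice point which is not a vertex, and let $\Phi$ be the smallest face containing it. Replacing a vertex of $\Phi$ by $w$ contradicts minimality if the points stay in convex position. This can be arranged unless $\Phi$ is a quadrilateral and $w$ lies on both diagonals. In that case $\Phi$ has exactly five lattice points, so its vertices are $w\pm u$ and $w\pm u'$, where $u,u'$ is a basis of the lattice parallel to $\Phi$. We call such a facet a \emph{diamond}. Its adjacent vertices are incongruent modulo $2$. Some two vertices of $P$ are congruent modulo $2$, so there is a diamond.

(ii) Every vertex has lattice distance at most $2$ from every diamond. To see this, choose affine lattice coordinates in which the diamond has vertices $\pm e_1,\pm e_2$ and $P$ lies above it. Let $t=(a,b,z)$ be a vertex with $z\geq3$. At height $1$ the pyramid with apex $t$ is the $\ell^1$-ball of radius $1-1/z$ about $(a/z,b/z)$. A lattice point $w$ in this ball would be the centre of a diamond with vertex $t$, and then $2w-t\in P$ would have negative height. So the distances of $a/z$ and $b/z$ from $\Z$ add up to more than $1-1/z$, and both equal $1/2$. But then $2t/z$ is an interior lattice point of $P$.

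(iii) No three vertices $p_1,p_2,p_3$ are congruent modulo $2$. Otherwise the midpoint of $p_j$ and $p_k$ is the centre of a diamond $\Phi_i$, where $\{i,j,k\}=\{1,2,3\}$. This diamond lies in a facet of $C$ and does not contain $p_i$. Let $\ell_i$ be the primitive integral linear form which vanishes on $\Phi_i$ and is non-negative on $C$. Then $\ell_i(p_i)$ is even and positive, so it equals $2$ by (ii). In the coordinates $(\ell_1,\ell_2,\ell_3)$ the cone $C$ is the positive octant and $P\subseteq[0,2]^3$. The lattice is either $\Z^3$ or the set of its points with even coordinate sum.

In the second case the diamonds have $(2,2,0)$ and $(2,0,2)$ among their vertices, and the midpoint $(2,1,1)$ contradicts the hypothesis. In the first case $\Phi_3$ has a vertex $(2,1,0)$ or $(1,2,0)$, and similarly for $\Phi_1$ and $\Phi_2$. The point $(1,1,1)$ is the centroid of these three vertices or the midpoint of two of them, again a contradiction.

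(iv) Return to the coordinates of (ii), and let $t=(a,b,2)$ be a vertex. If $a$ and $b$ are even, then $t/2$ is an interior lattice point. If exactly one is even, then $t$ is congruent to two vertices of the diamond, against (iii). So both are odd. The midpoint of two such vertices would be the centre of a diamond at height $2$ with all its vertices congruent. Hence at most one vertex has height $2$.

The polygon spanned by the vertices at height $1$ is a facet, or its relative interior lies in the interior of $P$. In both cases it has at most four vertices. So $P$ has exactly nine vertices, four of them at height $1$. A convex quadrilateral contains the parallelogram spanned by the two edges at one of its corners. Thus $P$ contains lattice parallelograms at heights $0$ and $1$. By Lemma~\ref{lem:plane}, each section of $P$ between these heights covers its plane modulo $\Z^2$.
\end{proof}

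\begin{proof}[Proof of Proposition~\ref{prop:main}]
Suppose there are counterexamples $S$ for infinitely many $n$. They satisfy $|S|<cn$. Apply Lemma~\ref{lem:reg} with $\epsilon/3$, and then Lemma~\ref{lem:vec}. Give $v_i$ a weight $m_i$ slightly below $\mu_i$, so that the total weight $W$ satisfies $W>7$ and $|S|\leq(W+2\epsilon/3)n$. Put $\sigma=\sum m_iv_i$. By Lemma~\ref{lem:vec}(2):
\begin{itemize}
\item[$(*)$] If $0\leq x_i\leq m_i$ and $\sum x_i\leq1$, then $\sigma-\sum x_iv_i$ is not admissible, and neither is $\sum x_iv_i$ unless $x=0$.
\end{itemize}
Transfers preserve $(*)$, since an amount of transferred weight can be rewritten in terms of the old vectors without increasing its total. By Lemma~\ref{lem:vec}(1) and Proposition~\ref{prop:small}(3), each hyperplane through $0$ carries weight at most $3$. By $(*)$ we have $C\neq\R^d$, so $d\geq1$. If $d=1$, the non-zero vectors have weight less than $1$ by $(*)$, and $W<4$.

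Let $d=2$. If $C$ is a half-plane, put aside the vectors on its boundary. If $C$ is pointed, put aside the zero vectors. Among the other vectors make transfers to admissible points as long as possible. The resulting polygon has no interior lattice point, so it has at most three non-zero vertices. Each remaining vector in the interior of $C$ is one of these vertices, and has weight less than $1$ by $(*)$. If $C$ is pointed and both boundary rays contain a non-zero vertex, we get $W\leq3+3+1$. In all other cases $W\leq3+3$. Both bounds contradict $W>7$.

So $d=3$. The point $0$ is now admissible, and $(*)$ shows that the $v_i$ are non-zero and that $C$ is pointed. All $v_i$ are admissible. Make transfers to admissible points as long as possible, keeping $C$ and the meaning of admissibility fixed. We reach a polytope $P$ whose admissible points are exactly its vertices. By $(*)$ all weights $m_v$ are less than $1$, so $P$ has at least nine vertices, including $0$. The vertices in a facet $F$ of $C$ belong to the lattice generated by the $v_i\in F$. There are at most four of them, since otherwise they would enclose a further admissible point. By Lemma~\ref{lem:nine}, $P$ has exactly eight non-zero vertices $v$, and there are $x_v\geq0$ with
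\[
\sum x_v\leq1,\qquad\sum(m_v-x_v)v\in\Z^3.
\]

Suppose that $x_v\leq m_v$ for all $v$. Then $\sum(m_v-x_v)>6$, so at least seven of these coefficients are positive. The lattice point above then lies in no facet of $C$. It is admissible, contrary to $(*)$.

Hence $x_u>m_u$ for some $u$. In the lattice point $\sum_v(1-m_v+x_v)v-u$ every non-zero vertex has a positive coefficient, and the coefficients add up to less than $8-7+1-1=1$. It is therefore an interior lattice point of $P$, which is impossible.
\end{proof}

\section{Proof of Theorem~\ref{thm:all}}

Write $D_k=D_k(\Z_n^3)$, and let $\delta>0$. For large $n$ we have
\[
D_k\leq\max\big((7+\delta)n,\ D_{k-1}+(1+\delta)n\big)+2.
\]
Indeed, take the block $B$ given by Proposition~\ref{prop:main}. If $B$ is short, there are $k-1$ disjoint blocks outside it. If $B$ is long, there are $k-1$ disjoint blocks in $B$ avoiding a chosen term, and the rest of $B$ is one more block. By Proposition~\ref{prop:small}(2) and induction, $D_k\leq(k+3+o(1))n$ for each fixed $k$. The bound is uniform in $k$, because $D_k\leq\max(\lceil cn\rceil,D_{k-1}+n)$.

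Now let $G$ have rank three and put $H=n_1G$. This group has rank at most two, so $k=D(H)=(n_2+n_3)/n_1-1$. The sums of $k$ disjoint blocks modulo $H$ form a sequence over $H$ which has a block. Hence
\[
D(G)\leq D_k(\Z_{n_1}^3)\leq n_2+n_3+(2+o(1))n_1=M(G)+(1+o(1))n_1.\qed
\]

\section{Proof of Theorem~\ref{thm:exact}}

Let $H=\Z_a\oplus\Z_{ab}$ with $a\geq2$. We use the following consequence of Schmid's classification \cite[Theorem 3.2]{Sch}, whose hypothesis, Property B, holds by \cite{Re,GGG}. Every minimal zero-sum sequence of length $D(H)$ over $H$ consists of $e$ copies of an element $g$ and of terms $h+x_1g,\dots,h+x_Ng$, where $g$ and $h$ generate $H$, and $a$ divides both $e+1$ and $N$. We call the last $N$ terms the \emph{upper} terms, and write $x(I)$ for the sum of the $x_i$ over a set $I$ of them.

\begin{Lem}\label{lem:lift}
Let $L\geq2P$ and $0<\beta<m$. Let $x_1,\dots,x_m$ be integers whose $\beta$-term sums all lie in $J+L\Z$, where $J$ is a set of $P$ consecutive integers. Then each $x_i$ is congruent modulo $L$ to a unique integer in $(x_1-P,x_1+P)$. With these representatives, all $\beta$-term sums lie in a single translate $J+jL$.
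\end{Lem}

\begin{proof}
Taking complements we may assume that $\beta\leq m/2$. Let $\xi(I)\in J$ be congruent to $x(I)$. The difference $\xi(I\cup\{i\})-\xi(I\cup\{i'\})$ lies in $(-P,P)$ and is congruent to $x_i-x_{i'}$. So it is a number $\delta_{ii'}$ independent of $I$. Choosing $I$ to avoid three given indices shows that $\delta_{ii'}=\delta_{i1}-\delta_{i'1}$. With the representatives $x_1+\delta_{i1}$, the difference $x(I)-\xi(I)$ is thus unchanged by exchanging one index, and is constant.
\end{proof}

\begin{Lem}\label{lem:poly}
Let $P>1$ be a power of a prime $p$ with $P|a$, and let $0\leq j<P$. Let $T$ arise by deleting $j+1$ terms from a minimal zero-sum sequence $U$ of length $D(H)$. Then there is a function $\phi:H\to\F_p$ of degree $\leq j$ which vanishes outside $\Sigma(T)$ and has $\phi(0)\neq0$.
\end{Lem}

\begin{proof}
We use induction on $|H|$. Note that $g,h$ is a basis of $H/PH\cong\Z_P^2$. By a $P$-block we mean a non-empty subsequence with sum in $PH$. Any $P$ copies of $g$ form a $P$-block. By the Erd\H{o}s--Ginzburg--Ziv theorem, any $2P-1$ upper terms contain a $P$-block of length $P$. Suppose that $t$ copies of $g$ and $s$ upper terms were deleted, so that $s+t=j+1\leq P$.

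(i) Suppose that $t<P$, and that $s\leq1$ or $N=P$. Then $T$ contains $(e+1+N)/P-2=D(PH)-1$ disjoint $P$-blocks of length $P$. Their sums form a zero-sum free sequence of maximal length over $PH$, so their subsums fill $PH$. The rest $R$ of $T$ has length $2P-2-j$ and contains no $P$-block. Define
\[
\phi(y)=\sum_{I\subseteq R,\ \sigma(I)\in y+PH}(-1)^{|I|}.
\]
Then $\phi(0)=1$, and $\phi$ vanishes outside $\Sigma(T)$. A $(j+1)$-fold difference of $\phi$ is a sum of the form \eqref{eq:alt} over a sequence of length $2P-1$, for the indicator function of a coset of $PH$. That function has degree $\leq2P-2$, so $\phi$ has degree $\leq j$.

(ii) In the remaining cases we take one $P$-block fewer. Let $T'$ be the sequence of their sums. The rest $R$ of $T$ has length $3P-2-j\geq2P-1$, and the rest $U_0$ of $U$ has one of two shapes.
\begin{itemize}
\item[(A)] If $s\geq2$, then $U_0$ has $P-1$ copies of $g$ and $2P$ upper terms.
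\item[(B)] If $t=P$, then $U_0$ has $2P-1$ copies of $g$ and $P$ upper terms.
\end{itemize}
In both cases $U_0$ splits into two $P$-blocks. So $T'$ arises by deleting two terms from a minimal zero-sum sequence of length $D(PH)$. It follows that $PH\setminus\Sigma(T')$ lies in a coset not containing $0$. If $PH$ is cyclic this is clear, as only one element is missing. Otherwise it is the case $j=1$ of the lemma for $PH$.

We thus have a homomorphism $f$ on $PH$ and a value $z\neq0$ with two properties. First, every $P$-block properly contained in $U_0$ has $f$-value $z$. Second, call $I\subseteq R$ a \emph{representation} of $y\in H$ if $\sigma(I)\in y+PH$. If $y\notin\Sigma(T)$, then $f$ vanishes on the difference of the sums of any two representations of $y$.

Let $\ell$ be the order of $f(Pg)$. Changing the integers $x_i$ by multiples of $\ell P$ changes sums only by elements of $\ker f$, so we are free to do so. A subsequence with $i$ copies of $g$ and the set $I$ of upper terms gets the coordinates $\alpha=i+x(I)$ and $\beta=|I|$. We shall find an integral linear form $w$ in $\alpha$ and $\beta$ such that
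\begin{itemize}
\item[(a)] every $P$-block in $R$ has $w=P$;
\item[(b)] if $y\notin\Sigma(T)$, then $w$ is constant on the representations of $y$.
\end{itemize}
Given $w$, let $\phi(y)$ be the sum of $(-1)^{|I|}\lfloor w(I)/P\rfloor$ over all representations $I$ of $y$. By \eqref{eq:lucas}, the argument of (i) shows that $\phi$ has degree $\leq3P-2-|R|=j$. The sum of $(-1)^{|I|}$ over the representations of any $y$ vanishes modulo $p$, since $|R|\geq2P-1$. So (a) gives $\phi(0)=-1$, and (b) gives $\phi(y)=0$ for $y\notin\Sigma(T)$. It remains to find $w$.

(iii) Consider (A). Any set $I$ of $P$ upper terms of $U_0$ is completed to a $P$-block by copies of $g$. Hence
\[
f(Ph)+\lceil x(I)/P\rceil f(Pg)=z.
\]
If $\ell=1$, then $f(Ph)=z$, and $w=\beta$ satisfies (a) and (b).

Let $\ell\geq2$. By Lemma~\ref{lem:lift} we may assume that all these $x(I)$ lie in one interval $(iP-P,iP]$. Adding a multiple of $g$ to $h$, we make the $P$-th largest of the $2P$ numbers $x_i$ equal to $0$. The largest and the smallest $x(I)$ then differ by $\sum|x_i|$, so $\sum|x_i|<P$. More than $P$ of the $x_i$ vanish. Therefore the interval is $(-P,0]$, all $x_i$ are $\leq0$, and $f(Ph)=z$. In particular $|\alpha|<P$ for every subsequence of $R$.

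Put $w=\alpha+\beta$. Then (a) holds. The coordinates of two representations of $y$ with different $w$ differ by $\pm(P,0)$, $\pm(0,P)$ or $\pm(P,P)$. In the first two cases $f$ does not vanish on the difference, so $y\in\Sigma(T)$. In the third case let the coordinates be $(\alpha,\beta)$ and $(\alpha+P,\beta+P)$. Then $R$ has at least $\alpha+P$ copies of $g$ and at least $\beta+P$ upper terms. Enlarge the set of upper terms of the first representation to a set $I$ of size $\beta+P$. We have $0\leq\alpha-x(I)<\alpha+P$, so there is a representation with coordinates $(\alpha,\beta+P)$. We are back in the second case, and (b) follows.

(iv) Consider (B). Here $R$ consists of $P-1$ copies of $g$ and a set $Y$ of $P$ upper terms, with $x(Y)\equiv1\pmod P$. Its only $P$-block is $R$ itself. We have $f(Pg)=f(\sigma(R))=z$, so $\ell\geq2$. If the $x_i$ belonging to $Y$ have representatives modulo $\ell P$ at distance less than $P$ from the first one, use them. Choose the integer $\kappa$ so that $w=\alpha+\kappa\beta$ has $w(Y)=1$. Then (a) holds.

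Let $y\notin\Sigma(T)$, and write $y\equiv\alpha_0g+\beta_0h\pmod{PH}$ with $0\leq\alpha_0,\beta_0<P$. Suppose that $\beta_0=0$. Then $\alpha_0\neq0$, since $f(\sigma(R))\neq0$, and both representations of $y$ have $w=\alpha_0$. Suppose that $\beta_0>0$. Then every set of $\beta_0$ upper terms extends to a representation, and the values of $\alpha$ are all congruent modulo $\ell P$. So the sums $x(I)$ lie in $[\alpha-P+1,\alpha]+\ell P\Z$. By Lemma~\ref{lem:lift} they lie in a single translate of this interval, and $\alpha$ is constant. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Put $q=n_1$ and $H=qG$. Let $p=2$, $P=4$ in the first case, and $p=3$, $P=9$ in the second. Suppose that $S$ is a zero-sum free sequence of length $M(G)=(D(H)+2)q-2$. Remove blocks modulo $H$ of length $\leq q$ as long as possible. Their sums form a zero-sum free sequence $T$ over $H$, of length $D(H)-k$ for some $k\geq1$. The rest $S'$ has at least $(k+2)q-2$ terms.

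By Proposition~\ref{prop:small}(1) we have $k\leq4$ if $p=2$, and $k\leq5$ if $p=3$. By the same proposition $S'$ contains $k-1$ disjoint blocks modulo $H$. So $T$ extends to a zero-sum free sequence of length $D(H)-1$, and then to a minimal zero-sum sequence of length $D(H)$. Let $\phi$ be given by Lemma~\ref{lem:poly} with $j=k-1<P$. Define $\Psi$ on $G$ by $\Psi(y)=\phi(-y)$ for $y\in H$, and $\Psi(y)=0$ otherwise. As $S$ is zero-sum free, $\Psi(\sigma(I))=0$ for every non-empty $I\subseteq S'$, whereas $\Psi(0)\neq0$.

View $G$ as a quotient of $\Z^3$. The function $y\mapsto\phi(-qy)$ on $\Z^3$ has degree $\leq k-1$. It is therefore a linear combination of products $\binom{y_1}{i_1}\binom{y_2}{i_2}\binom{y_3}{i_3}$ with $i_1+i_2+i_3\leq k-1$. By \eqref{eq:lucas}, $\Psi$ has degree at most $3(q-1)+(k-1)q<|S'|$. This contradicts \eqref{eq:alt}.
\end{proof}

\section{Proof of Theorem~\ref{thm:high}}

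We use the polynomial of Barrington, Beigel and Rudich \cite{BBR}. For related lower bounds when the $2$-rank grows see \cite{Liu}. Let $p\neq p'$ be primes dividing $d$. Choose powers $P$ of $p$ and $P'$ of $p'$, both larger than $E+d$, and put $s=PP'-1$ and $t=\max(P,P')-1$. For $J\subseteq\{1,\dots,s\}$ define $f(J)\in\Z_{pp'}$ by
\[
f(J)\equiv1-\binom{|J|-1}{P-1}\pmod p,\qquad f(J)\equiv1-\binom{|J|-1}{P'-1}\pmod{p'}.
\]
By \eqref{eq:lucas}, $f(J)=0$ exactly when $J$ is empty. Also $f$ is a polynomial of degree $\leq t$ in the indicator variables $z_j$ of $J$. Rewriting it in the variables $1-z_j$, we get
\[
f(J)=\sum_{I\cap J\neq\emptyset}c_I,
\]
where $I$ runs over the non-empty subsets of $\{1,\dots,s\}$ with at most $t$ elements. Let $r$ be the number of these subsets, and let $e_I$ be the standard basis of $\Z^r$. The map $\Z^r\to\Z_{pp'}$, $e_I\mapsto c_I$, is onto because $f(\{1\})=1$. If $L$ is its kernel, then $\Z^r/nL\cong\Z_n^{r-1}\oplus\Z_{pp'n}$, which is a subgroup of $G$.

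Take $n-1$ copies of each $e_I$, and $\lfloor n/t\rfloor$ copies of each $v_j=\sum_{I\ni j}e_I$. Consider a subsequence with sum in $nL$, and let $J$ be the set of those $j$ for which it contains $v_j$. All coordinates of the sum are less than $2n$. Coordinate $I$ is positive if $I\cap J\neq\emptyset$, and less than $n$ otherwise. So the sum equals $n\sum_{I\cap J\neq\emptyset}e_I$, and $f(J)=0$. Hence $J$ is empty, and so is the subsequence. Thus
\[
D(G)>r(n-1)+s\lfloor n/t\rfloor.
\]
Since $s/t\geq\min(P,P')>E+d$ and $M(G)=r(n-1)+1+(d-1)n$, the theorem follows.\qed

\end{document}
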